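\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\les}{\lesssim}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\WL}{W^{\mathrm L}}
\newcommand{\Pac}{P_{\mathrm{ac}}}
\newcommand{\Osc}{\operatorname{Osc}}
\newcommand{\one}{\mathbf 1}
\newcommand{\sd}{\mathsf d}
\newcommand{\sq}{\mathsf q}
\def\<{\langle}
\def\>{\rangle}

\title[Threshold Matching and Endpoint Transference]{Threshold Matching and Endpoint Transference for Wave Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

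\begin{document}

\begin{abstract}
We determine when the low-energy wave operator between two localized perturbations $H_1,H_2$ of the Laplacian on $\R^n$, $n\ge2$, is bounded on $L^1$ or on $L^\infty$. The perturbations may involve potentials, metrics, magnetic fields and obstacles, and nothing is assumed at zero energy. The main condition is a Dini condition on the difference of the two scattering matrices. This gives a precise form, and a proof, of the threshold matching principle proposed by Cheng, Miao and Yao.

In the plane we obtain an explicit classification for all pairs and all $1\le p\le\infty$. It shows that the principle needs a correction in the presence of p-wave resonances: two operators of the same threshold type may have wave operators that are unbounded for every $p\ne2$.

We then prove that a planar Schr\"odinger operator $H$ with sufficiently fast decaying potential satisfies
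\[
\|m(H)\Pac(H)\|_{L^p\to L^q}\approx\|m(-\Delta)\|_{L^p\to L^q}
\]
for all bounded Borel $m$ and all $1\le p\le q\le\infty$ if and only if it has no p-wave resonance and its zero-energy eigenfunctions are integrable. This covers the generic case of a regular threshold. There the wave operators are unbounded at both endpoints, and we show that no other intertwining operators can replace them.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivations}
Let $H_0=-\Delta$ on $\R^n$, and let $H=H_0+V$ with a real short-range potential. The wave operators $W_\pm(H,H_0)=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}$ satisfy
\begin{equation}\label{eq:inter}
m(H)\Pac(H)=W_\pm\, m(H_0)\,W_\pm^* .
\end{equation}
Their $L^p$ theory, begun by Yajima \cite{Y95}, is a way of carrying estimates from $H_0$ to $H$. The endpoints $p=1,\infty$ matter because dispersive estimates are $L^1\to L^\infty$ bounds.

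Cheng, Miao and Yao \cite{CMY} recently settled the endpoint problem for $W_\pm(H,H_0)$ in the plane. Both endpoint bounds fail when zero is a regular point, which is the generic situation. Both hold when the only threshold obstruction is an s-wave resonance, as is the case for $H_0$ itself. They explain this by a principle: endpoint bounds are favored when the two operators being compared have the same threshold type. They expect it to govern other perturbations too \cite[Remark 1.3]{CMY}. Two questions remain.
\begin{itemize}
\item[($A$)] For a general pair of operators, what exactly has to match at zero energy for the wave operators to be bounded?
\item[($B$)] For a generic planar potential, \eqref{eq:inter} gives nothing at the endpoints. Do all free endpoint estimates carry over to $H$ nevertheless?
\end{itemize}
This paper answers both. The answer to ($A$) is the main tool for ($B$).

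\subsection{Main results}
Let $n\ge2$ and let $\Omega\subset\R^n$ be an open set containing $\{|x|>1\}$. Functions on $\Omega$ are extended by zero. We call a self-adjoint operator $H$ on $L^2(\Omega)$ \emph{admissible} if it is bounded below and has the following properties.
\begin{itemize}
\item[(A1)] There is a real $V$ with $|V(x)|\les\<x\>^{-\beta}$ such that every $u\in D(H)$ lies in $H^2(\{|x|>1\})$ and $Hu=(-\Delta+V)u$ there. Every $u\in H^2(\R^n)$ supported in $\{|x|>1\}$ lies in $D(H)$, with $Hu=(-\Delta+V)u$.
\item[(A2)] $\one_{|x|<1}(H+i)^{-1}$ is compact.
\item[(A3)] For some $N$ and all $u\in D(H^N)$, $\|u\|_{L^\infty(|x|<2)}\les\sum_{j\le N}\|H^ju\|_{L^2(|x|<3)}$.
\end{itemize}
Throughout, $\beta$ is a sufficiently large constant depending only on $n$. The radius $1$ is a normalization. This is the black box setting of \cite{SZ}, with a potential tail and a local boundedness assumption. It contains $-\Delta+V$. It also allows compactly supported metric and magnetic perturbations, and Dirichlet or Neumann obstacles.

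For admissible $H_1,H_2$, set
\[
W_\pm(H_2,H_1)=W_\pm(H_2,H_0)W_\pm(H_1,H_0)^*,\qquad \WL=\WL(H_2,H_1)=W_-(H_2,H_1)\chi(H_1).
\]
Here $0\le\chi\in C_c^\infty((-\lambda_0^2,\lambda_0^2))$ equals $1$ near $0$, and $\lambda_0>0$ is small, depending on the operators. Since $\WL(H_2,H_1)^*=\WL(H_1,H_2)$, statements for $p>2$ follow from those for $p<2$ by exchanging the indices.

Let $E_j(\lambda)g$ be the solution of $H_ju=\lambda^2u$ with incoming data $g\in L^2(\Sp^{n-1})$, and let $S_j(\lambda)$ be the scattering matrix. The normalizations are given in Section~\ref{sec:pre}. We call $H_j$ \emph{tame} if $\<x\>^{-\beta/3}E_j(\lambda):L^2(\Sp^{n-1})\to L^2$ stays bounded as $\lambda\to0$. For example, $H_0$ is tame. Put
\[
D(\lambda)=\tfrac12\bigl(S_2(\lambda)-S_1(\lambda)\bigr),\qquad \varpi_0=\varpi_1=1,\quad\varpi_2(\lambda)=|\log\lambda| .
\]

\begin{theorem}\label{thm:1}
Let $n\ge2$ and let $H_1,H_2$ be admissible. Then $\WL(H_2,H_1)$ is bounded on $L^1$ if and only if the following three conditions hold:
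\begin{itemize}
\item[(a)] $\ker H_1\subset L^1$;
\item[(b)] $\displaystyle\int_0^{\lambda_0}\|S_2(\lambda)-S_1(\lambda)\|\,\frac{d\lambda}\lambda<\infty$;
\item[(c)] $\displaystyle\int_0^{\lambda_0}\|E_1(\lambda)D(\lambda)^*Y\|_{L^\infty}\,\varpi_\ell(\lambda)\frac{d\lambda}\lambda<\infty$ for every spherical harmonic $Y$ of degree $\ell\le2$.
\end{itemize}
If $H_1$ is tame, then \textup{(c)} follows from \textup{(b)}.
\end{theorem}

In particular, for every admissible $H$ in every dimension $n\ge 2$, $\WL(H,H_0)$ is bounded on $L^1$ exactly when $\int_0^{\lambda_0}\|S(\lambda)-I\|\,d\lambda/\lambda<\infty$.

For $n\ge3$, a \emph{resonance} is a solution of $H\psi=0$ that tends to $0$ at infinity and is not in $L^2$. There are none when $n\ge5$.

\begin{corollary}\label{cor:high}
Let $n\ge3$. If exactly one of $H_1,H_2$ has a resonance, then $\WL$ is unbounded on $L^1$ and on $L^\infty$. If neither has one, then $\WL$ is bounded on $L^1$ if and only if $\ker H_1\subset L^1$, and on $L^\infty$ if and only if $\ker H_2\subset L^1$.
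\end{corollary}

Now let $n=2$, and let $\Y_\ell$ be the space of spherical harmonics of degree $\ell$. A bounded solution of $H\psi=0$ has the form
\[
\psi(r\omega)=c+r^{-1}\sd_\psi(\omega)+r^{-2}\sq_\psi(\omega)+O(r^{-3}),\qquad \sd_\psi\in\Y_1,\quad \sq_\psi\in\Y_2 .
\]
It is an \emph{s-wave resonance} if $c\ne0$, and a \emph{p-wave resonance} if $c=0$ and $\sd_\psi\ne0$. Zero is \emph{regular} if there is no nonzero bounded solution.

Let $\cP\subset\Y_1$ consist of the $\sd_\psi$ of all solutions with $c=0$. For $\sd\in\cP$, let $\psi_\sd$ be the unique such solution with $\sd_\psi=\sd$ that is orthogonal to $\ker H$. Define a self-adjoint operator $G$ on $\cP$ and a linear map $Q:\cP\to\Y_2$ by
\[
\<G\sd,\sd'\>=\lim_{\rho\to\infty}\Bigl(\int_{|x|<\rho}\psi_\sd\overline{\psi_{\sd'}}\,dx-\<\sd,\sd'\>\log\rho\Bigr),\qquad Q\sd=\sq_{\psi_\sd}.
\]

\begin{theorem}\label{thm:2}
Let $n=2$ and let $H_1,H_2$ be admissible.

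\smallskip\noindent\emph{(i)} For $1<p<2$, $\WL$ is bounded on $L^p$ if and only if
\begin{equation}\label{eq:P}
\cP_1\subset\cP_2\quad\text{and}\quad G_2\sd=G_1\sd\ \text{ for all }\sd\in\cP_1 .
\end{equation}

\noindent\emph{(ii)} $\WL$ is bounded on $L^1$ if and only if $\ker H_1\subset L^1$, both operators or neither have an s-wave resonance, and $(\cP_1,G_1,Q_1)=(\cP_2,G_2,Q_2)$.

\smallskip\noindent
If $H_j=-\Delta+V_j$ with $|V_j|\les\<x\>^{-\beta}$, the same statements hold for the full wave operators $W_\pm(H_2,H_1)$.
\end{theorem}

Table~\ref{tab} lists the principal cases.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|}\hline
Threshold data & $p=1$ & $1<p<2$ & $2<p<\infty$ & $p=\infty$\\\hline
no p-waves, same s-wave type & B&B&B&B\\\hline
no p-waves, different s-wave type & U&B&B&U\\\hline
p-wave for $H_2$ only & U&B&U&U\\\hline
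same $\cP$, different $G$ & U&U&U&U\\\hline
same $\cP,G$, different $Q$ & U&B&B&U\\\hline
same $\cP,G,Q$ and s-wave type & B&B&B&B\\\hline
\end{tabular}
\smallskip
\caption{Planar pairs with integrable zero-energy eigenfunctions (B: bounded, U: unbounded).}\label{tab}
\end{table}

The last theorem answers question ($B$).

\begin{theorem}\label{thm:3}
Let $H=-\Delta+V$ on $\R^2$ with $|V|\les\<x\>^{-\beta}$.

\smallskip\noindent\emph{(i)} The inequalities
\begin{equation}\label{eq:transfer}
\|m(H_0)\|_{L^p\to L^q}\le\|m(H)\Pac(H)\|_{L^p\to L^q}\le C_{p,q}\|m(H_0)\|_{L^p\to L^q}
\end{equation}
hold for all bounded Borel $m$ and all $1\le p\le q\le\infty$ if and only if $H$ has no p-wave resonance and $\ker H\subset L^1$. In particular, they hold when zero is regular.

\smallskip\noindent\emph{(ii)} If zero is regular, there are no operators $U,U'$, bounded on both $L^2$ and $L^1$, such that $UU'=\Pac(H)$, $Um(H_0)=m(H)U$ and $U'm(H)=m(H_0)U'$ for all bounded Borel $m$.
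\end{theorem}

Under the same two spectral conditions, the upper bound in \eqref{eq:transfer} holds for every admissible planar $H$ if $m(H)$ is replaced by $m(H)\chi(H)^4$.

\begin{remark}[{\it Where the threshold type decides}]
For two planar potentials with regular threshold, $W_\pm(H_2,H_1)$ is bounded on $L^1$ and $L^\infty$, although neither of its two factors is. A Dirichlet obstacle has a regular threshold. For a Neumann obstacle with connected exterior, the only bounded zero-energy solutions are the constants. At low energy, the first is therefore equivalent on every $L^p$ to any regular potential, and the second to $H_0$.
\end{remark}

\begin{remark}[{\it Where it does not}]
Let $V_1\in C_c^\infty(\R^2)$ have a p-wave resonance, and let $V_2(x)=t^2V_1(tx)$ with $0<t\ne1$. The threshold types agree, but $G_2=G_1+\log t$. Hence $W_\pm(H_2,H_1)$ is unbounded for every $p\ne2$. If $V_2$ is instead a nontrivial translate of $V_1$, only $Q$ changes, and the wave operators are bounded exactly for $1<p<\infty$.
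\end{remark}

\begin{remark}[{\it Scope}]
We do not track the value of $\beta$, and we need more decay than \cite{CMY}. For metrics, magnetic fields and obstacles, only low energies are treated. When $n=3,4$ and both operators are resonant, Theorem~\ref{thm:1} applies, but we do not translate (c) into conditions on the resonant states.
\end{remark}

\subsection{Known results}
The work on wave operators listed here takes $H_0$ as the comparison operator.

$\bullet$ \textbf{Dimension $n=1$.} The endpoint classification is due to Weder \cite{W} and Huang--Yao \cite{HY}. Hoshiya and Taira \cite{HT} show that slow decay of $V$ can destroy boundedness for all $p\ne2$.

$\bullet$ \textbf{Dimension $n=2$.} The range $1<p<\infty$ was settled in \cite{Y99,JY,EGG,Y22}, and the endpoints in \cite{CMY}. For our class of potentials, these results form the case $H_1=H_0$ of Theorem~\ref{thm:2}. Endpoint estimates with a regular threshold have been proved for particular functions $m$, notably for $e^{itH}$ by Schlag \cite{S}; see also \cite{EG}. We use one result from this literature, namely \cite[Proposition 1.5]{CMY}. It says that for $H=-\Delta+V$ on $\R^2$ with $|V|\les\<x\>^{-7/2-\epsilon}$, and for any $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$,
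\begin{equation}\label{eq:high}
W_\pm(H,H_0)\bigl(1-\chi(H_0)\bigr)\ \text{ is bounded on }L^p\text{ for }1\le p\le\infty .
\end{equation}

$\bullet$ \textbf{Dimensions $n\ge3$.} See \cite{Y95,BS} for regular thresholds and \cite{Y18} for singular ones in $\R^3$. The endpoint problem for $-\Delta+V$ in these dimensions is the subject of \cite{CMY2}. We claim no novelty for Corollary~\ref{cor:high} in that case.

$\bullet$ \textbf{Threshold expansions.} Expansions whose coefficients are rational in $\log\lambda$ go back to Vainberg \cite{V}; see also \cite{MS}. For the plane, see \cite{BGD,JN} and, for black boxes, Christiansen--Datchev \cite{CD}. Lemmas~\ref{lem:exp} and~\ref{lem:plane} are versions of these results, proved here in the form we need.

\subsection{Ideas of the proof}
We compare $\WL$ with $\chi(H_1)$ instead of factoring it through $H_0$. The difference involves $E_2-E_1$, a purely outgoing wave with amplitude $D(\lambda)$. Only its harmonics of degree at most two can fail to be integrable.

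\smallskip\noindent\textbf{Positive results.} We decompose the energy dyadically and add the $L^1$ operator norms of the pieces. Conditions (b) and (c) say that this sum converges.

\smallskip\noindent\textbf{Negative results.} This crude summation is sharp, because an outgoing wave has radial frequencies of one sign only. Near $|x|=|y|$, Hardy's inequality rules out cancellation between energies. For $|x|\gg|y|$, the positivity of the Macdonald functions does so.

\smallskip\noindent\textbf{Transference.} Theorem~\ref{thm:2} reduces all regular planar operators to a single explicit model. Its spectral measure contains incoming and outgoing waves together, and the terms of size $1/|\log\lambda|$ that spoil the wave operator cancel.

\subsection{Notations}
We write $L=\log\lambda$, $\delta=(n-1)/2$, $K=n+3$, $w=\<x\>^{-\beta/3}$ and $\hat x=x/|x|$. The symbol $O(\lambda^{j-})$ means $O(\lambda^j|L|^C)$ for some $C$. The symbol $O_K(\cdot)$ means that the bound also holds after applying $(\lambda\partial_\lambda)^k$, $k\le K$. A function $f\ge0$ is \emph{Dini} if $\int_0^{\lambda_0}f\,d\lambda/\lambda<\infty$.

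The letter $Y$ runs over an orthonormal basis of spherical harmonics, $\ell$ is its degree, and $Y_0$ is the constant one. The projection onto degrees $\ge2$ is $P_{\ge2}$, and $\Pi$ is the projection onto $\ker H$. Under integrals in $\lambda$, $\chi$ stands for $\chi(\lambda^2)$.

Section~\ref{sec:pre} collects the tools and Section~\ref{sec:thr} studies the threshold. Sections~\ref{sec:pos} and~\ref{sec:mult} contain the positive results, and Section~\ref{sec:neg} the negative ones. The lemmas of Section~\ref{sec:pre} are proved in the appendices.

\section{Preliminaries}\label{sec:pre}

\subsection{Free resolvent kernels, Hankel and Bessel functions}
Put
\[
j_\ell(t)=t^{1-n/2}J_{\ell+n/2-1}(t),\qquad h_\ell(t)=t^{1-n/2}H^{(1)}_{\ell+n/2-1}(t).
\]
The function $|h_\ell|$ is positive and decreasing, and $|(t\partial_t)^k(e^{-it}h_\ell)|\les|h_\ell|$. It is comparable to $t^{-\delta}$ for $t\ge1$. For $t\le1$ it is comparable to $t^{2-n-\ell}$, or to $1+|\log t|$ if $(n,\ell)=(2,0)$.

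Define $E_0(\lambda)Y=j_\ell(\lambda|x|)Y(\hat x)$. Up to a constant and the unitary map $Y\mapsto i^\ell Y$, this is the Fourier extension operator. Let $R_0=(H_0-\lambda^2-i0)^{-1}$. The addition theorem reads
\begin{equation}\label{eq:add}
R_0(x,z)=\frac{i\pi}2\lambda^{n-2}\sum_Yh_\ell(\lambda|x|)Y(\hat x)\,j_\ell(\lambda|z|)\overline{Y(\hat z)},\qquad|z|<|x| .
\end{equation}
Let $\Gamma$ denote convolution with the standard fundamental solution of $-\Delta$.

\subsection{The stationary representation and its expansion at zero}
A \emph{solution} of $Hu=\lambda^2u$ is a locally square integrable $u$ such that $\<u,(H-\lambda^2)\varphi\>=0$ for all $\varphi\in D(H)$ with bounded support. Then $\theta u\in D(H)$ for every $\theta\in C_c^\infty$ equal to $1$ near the closed unit ball.

Fix a real smooth $\zeta$ that vanishes near the closed unit ball and equals $1$ for $|x|\ge2$. Put $B=[\Delta,\zeta]+V\zeta$, so that $(-\Delta-\lambda^2)(\zeta u)=-Bu$ for solutions $u$.

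Appendix~\ref{app:A} verifies the hypotheses of Kato--Kuroda theory \cite{K,Yaf} and constructs $E(\lambda)$. That theory shows that $W_\pm(H,H_0)$ exist and are complete. For bounded $m$ supported in $[0,\lambda_0^2]$ it gives
\begin{equation}\label{eq:stat}
\begin{aligned}
W_-(H,H_0)m(H_0)&=\int m(\lambda^2)E(\lambda)E_0(\lambda)^*\lambda^{n-1}d\lambda,\\
m(H)\Pac(H)&=\int m(\lambda^2)E(\lambda)E(\lambda)^*\lambda^{n-1}d\lambda .
\end{aligned}
\end{equation}
With $F=-BE$ we have
\begin{equation}\label{eq:LS}
\zeta E=E_0+R_0F,\qquad S=I+2T,\qquad T=\frac{i\pi}2\lambda^{n-2}E_0^*F,
\end{equation}
and $S$ is unitary. By \eqref{eq:add}, for fixed $\lambda$ and $Y$, as $r\to\infty$,
\begin{equation}\label{eq:far}
\<(Eg)(r\,\cdot),Y\>=\tfrac12\overline{h_\ell(\lambda r)}\<g,Y\>+\tfrac12h_\ell(\lambda r)\<Sg,Y\>+o(r^{-\delta})\|g\| .
\end{equation}

For a Banach space $X$, let $\cA_J(X)$ consist of the functions
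\[
f(\lambda)=\sum_{j_0\le j\le J}\lambda^jf_j(L)+O_K(\lambda^{J+1/2}),
\]
where $j$ is an integer and each $f_j$ is an $X$-valued rational function. The coefficients are unique. Unless they all vanish, $f$ has a \emph{leading term}:
\[
f=\lambda^aL^b\bigl(f_*+O(1/|L|)\bigr),\qquad a,b\in\mathbb Z,\quad f_*\ne0 .
\]
The exponents do not change if $X$ is embedded in a larger space. In all cases, $f=O_K(\|f\|+\lambda^J)$.

Below, $H^\nu$ denotes a Sobolev space on $\Sp^{n-1}$, where $\nu=\nu(n)$ is fixed in \eqref{eq:E0}.

\begin{lemma}\label{lem:exp}
Let $H$ be admissible and $\lambda_0$ small.

\smallskip\noindent\emph{(i)} The operator functions $wE:H^{-\nu}\to L^2\cap L^\infty$, $w^{-1}F:H^{-\nu}\to L^\infty$ and $T:H^{-\nu}\to H^\nu$ belong to $\cA_{K+4}$, and $\|w^{-1}Fg\|_\infty\les\|wEg\|_2$. For odd $n$ no logarithms occur. For $n=2$, $wEY$ contains only powers $j\equiv\ell$, and $\<TY,Y'\>$ only powers $j\equiv\ell+\ell'$, modulo $2$.

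\smallskip\noindent\emph{(ii)} We have $\|wEg\|_2\les\lambda^{-2}\|wE_0g\|_2$, and
\[
e(\lambda):=1+\|wE(\lambda)\|\les\varepsilon(\lambda):=\lambda^{-n/2}|L|^{-1}.
\]

\noindent\emph{(iii)} $\ker H$ is finite dimensional and consists of bounded functions, and $\chi(H)\Pac(H)=\chi(H)-\Pi$.
\end{lemma}

Since $T$ is normal, \eqref{eq:LS} and Lemma~\ref{lem:exp} give
\begin{equation}\label{eq:T}
\|T^*Y\|\les\lambda^{n-2+\ell}\varepsilon\quad(\ell\le2),\qquad\|TP_{\ge2}\|=\|T^*P_{\ge2}\|\les\lambda^n\varepsilon\les\lambda .
\end{equation}

\begin{lemma}\label{lem:chi}
The operator $\chi(H)$ is bounded on $L^p$ for $1\le p\le\infty$.
\end{lemma}

\subsection{Oscillatory integral estimates}
For a scalar or vector-valued function, we write $u(\lambda,x)=\Osc(A)$ if
\[
u=e^{i\lambda|x|}u_++e^{-i\lamb|x|}u_-\quad\text{with}\quad u_\pm=O_K(A(\lambda,x)).
\]
All envelopes $A$ below change by a bounded factor when $\lambda$ is doubled. By stationary phase, we can fix $\nu$ so large that, as a functional of $g\in H^\nu$,
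\begin{equation}\label{eq:E0}
E_0(\lambda)g(x)=\Osc(\<\lambda x\>^{-\delta}).
\end{equation}
Define a remainder $\varrho$ by
\begin{equation}\label{eq:multi}
Eg(x)=E_0g(x)+\one_{|x|\ge2}\sum_{\ell\le2}\<Tg,Y\>h_\ell(\lambda|x|)Y(\hat x)+\varrho(\lambda,x)g .
\end{equation}

\begin{lemma}\label{lem:multi}
\emph{(i)} As functionals of $g\in H^{-\nu}$, the term with index $Y$ in \eqref{eq:multi} and the remainder are, respectively,
\[
\Osc\Bigl(e\,\frac{|h_\ell(\lambda|x|)|}{|h_\ell(2\lambda)|}\Bigr)\qquad\text{and}\qquad\Osc\bigl(e\,\<x\>^{-n-1}\<\lambda x\>^{n+1-\delta}\bigr).
\]
In particular $E-E_0=\Osc(e\<\lambda x\>^{-\delta})$. The same bound holds for $E$ as a functional on $H^\nu$.

\smallskip\noindent\emph{(ii)} If $g=g(\lambda)\in\cA_{K+4}(H^\nu)$ is bounded, these estimates hold for the resulting scalar functions with $e$ replaced by $\|wEg\|_2+\|g\|+\lambda$.
\end{lemma}

For dyadic $\mu$, the \emph{piece at frequency $\mu$} of an integral in $\lambda$ is obtained by inserting a smooth partition of unity supported in $\mu/2\le\lambda\le2\mu$. Put
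\[
[A]_p=\mu^{n/p}\|A(\mu,\cdot)\|_{L^p(|x|\le1/\mu)}+\sup_{|x|>1/\mu}(\mu|x|)^\delta A(\mu,x).
\]

\begin{lemma}\label{lem:dyadic}
Let $u=\Osc(A)$ and $v=\Osc(A')$ be scalar, or take values in mutually dual spaces. The piece $K_\mu$ of the kernel $\int\chi\,\<u(\lambda,x),v(\lambda,y)\>\lambda^{n-1}d\lambda$ satisfies, for $1\le p\le\infty$,
\[
|K_\mu(x,y)|\les\frac{\mu^nA(\mu,x)A'(\mu,y)}{\<\mu(|x|-|y|)\>^K},\qquad\|K_\mu\|_{L^p\to L^p}\les[A]_p[A']_{p'} .
\]
\end{lemma}

For a pair $H_1,H_2$ we have $D=T_2-T_1$. We set
\[
\sigma_Y=E_1D^*Y,\qquad\alpha_Y(\lambda)=\|w\sigma_Y\|_2+\|D^*Y\|+\lambda .
\]
By Lemma~\ref{lem:multi}(ii),
\begin{equation}\label{eq:sigma}
\sigma_Y=\Osc(\alpha_Y\<\lambda y\>^{-\delta}).
\end{equation}
In view of \eqref{eq:T} and \eqref{eq:sigma}, when (b) holds, condition (c) is equivalent to
\begin{itemize}
\item[(c$'$)] $\varpi_\ell\|w\sigma_Y\|_2$ is Dini for every $Y$ of degree $\ell\le2$.
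\end{itemize}
If $H_1$ is tame, then (b) and \eqref{eq:T} imply (c$'$). This proves the last sentence of Theorem~\ref{thm:1}.

\section{Low-energy properties of the generalized eigenfunctions}\label{sec:thr}

In this section we express (b) and (c) through zero-energy solutions.

For a solution of $H\psi=0$ with at most logarithmic growth, put $k_\psi=-B\psi$. By Liouville's theorem, $\zeta\psi-\Gamma k_\psi$ is constant, and this gives the multipole expansion of $\psi$. We call $\psi$ \emph{decaying} if it tends to $0$ at infinity. In that case $\zeta\psi=\Gamma k_\psi$, and $\int k_\psi=0$ if $n=2$.

Let $u=E(\lambda)g$, $f=F(\lambda)g$, and let $\psi$ be decaying. Apply Green's formula to $(u,\psi)$ for $H$ and to $(\zeta u,\zeta\psi)$ for $-\Delta$. The boundary terms on large spheres agree. Subtracting, we get
\[
\<\zeta u,k_\psi\>-\<f,\zeta\psi\>+\lambda^2\<(1-\zeta^2)u,\psi\>=0 .
\]
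By \eqref{eq:LS}, this is
\begin{equation}\label{eq:green}
\<E_0g,k_\psi\>+\<(R_0-\Gamma)f,k_\psi\>+\lambda^2\<(1-\zeta^2)u,\psi\>=0 .
\end{equation}

\subsection{The plane}
Let $\gamma$ be Euler's constant and $P$ the orthogonal projection of $\Y_1$ onto $\cP$. Put
\[
\Lambda=L+\gamma-\log2-\tfrac{i\pi}2,\qquad M=(\Lambda-G)^{-1}P .
\]

\begin{lemma}\label{lem:plane}
Let $n=2$ and $g\in\Y_1$.

\smallskip\noindent\emph{(i)} $wE(\lambda)$ is uniformly bounded on $\Y_1^\perp$, and $wEg=\lambda^{-1}w\psi_{Mg}+O(\lambda^{1-})$.

\smallskip\noindent\emph{(ii)} The components of $Tg$ of degrees one and two are $\frac{i\pi}2Mg+O(\lambda^{2-})$ and $\frac{i\pi}4\lambda QMg+O(\lambda^{3-})$.

\smallskip\noindent\emph{(iii)} If $H$ has an s-wave resonance, then $\<TY_0,Y_0\>=O(\lambda^{2-})$. Otherwise $\<TY_0,Y_0\>=\frac{i\pi}2(\Lambda-\kappa)^{-1}+O(\lambda^{2-})$ for some $\kappa\in\R$.

\smallskip\noindent\emph{(iv)} $\<Tg,Y_0\>$ and $\<TY_0,g\>$ are $O(\lambda^{1-})$. For $g\in\cP$ they are $O(\lambda/|L|)$.
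\end{lemma}

\begin{proof}
The kernel of $R_0-\Gamma$ is $-\Lambda/(2\pi)+\lambda^2\Gamma_\Lambda(x-z)+O(\lambda^{4-}\<x-z\>^5)$, where
\[
\Gamma_\Lambda(x)=\frac{|x|^2}{8\pi}(\log|x|+\Lambda-1).
\]
For decaying solutions $U,\psi$, put $[U,\psi]=\lim_{\rho\to\infty}\bigl(\int_{|x|<\rho}U\bar\psi-\<\sd_U,\sd_\psi\>\log\rho\bigr)$. The function $v=\Gamma_\Lambda*k_U$ solves $-\Delta v=\zeta U$. It has the differentiable expansion
\[
v=-\tfrac r2\bigl(\log r+\Lambda-\tfrac12\bigr)\sd_U+O(\log r).
\]
In Green's formula for $v$ and $\zeta\psi$ on $|x|<\rho$, the boundary term is therefore $-(\log\rho+\Lambda)\<\sd_U,\sd_\psi\>+o(1)$. Thus
\begin{equation}\label{eq:gram}
\<\Gamma_\Lambda*k_U,k_\psi\>+\<(1-\zeta^2)U,\psi\>=[U,\psi]-\Lambda\<\sd_U,\sd_\psi\> .
\end{equation}
Green's formula also shows that two solutions $(c+b\log r)Y_0+O(1/r)$ and $(c'+b'\log r)Y_0+O(1/r)$ satisfy
\begin{equation}\label{eq:lag}
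c\,\overline{b'}=b\,\overline{c'} .
\end{equation}

\smallskip\noindent\emph{Step 1: data of degree one.}
By Lemma~\ref{lem:exp}, $wEg=\lambda^{-1}wU(L)+O(\lambda^{1-})$. Comparing coefficients in the equation and in \eqref{eq:LS}, we see that $U$ is a zero-energy solution with $c=\Lambda b$. Since $\Lambda\notin\R$, \eqref{eq:lag} forces $b=c=0$.

We have $\<E_0g,k_\psi\>=\lambda\<g,\sd_\psi\>+O(\lambda^3)$. By \eqref{eq:gram}, the coefficient of $\lambda$ in \eqref{eq:green} reads
\[
\<g,\sd_\psi\>+[U,\psi]-\Lambda\<\sd_U,\sd_\psi\>=0 .
\]
Taking $\psi\in\ker H$ gives $U\perp\ker H$. Taking $\psi=\psi_\sd$ then gives $\sd_U=Mg$.

For $\ell\ge1$, the coefficient of $r^{-\ell}Y$ in $\Gamma k$ is $\<k,r^\ell Y\>/(2\ell)$, while $j_\ell(t)\sim(t/2)^\ell/\ell!$. So (ii) follows from the formula for $T$ in \eqref{eq:LS}.

\smallskip\noindent\emph{Step 2: constant data.}
Now $wEY_0=wU(L)+O(\lambda^{2-})$, where $U$ is a zero-energy solution with $c=1+\Lambda b$. Also $\<TY_0,Y_0\>=\frac\pi{2i}b+O(\lambda^{2-})$.

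If there is an s-wave resonance, \eqref{eq:lag} gives $b=0$. Otherwise $b\ne0$, and \eqref{eq:lag} shows that $c/b$ is a real constant $\kappa$ independent of $L$. Then $b=-(\Lambda-\kappa)^{-1}$. This proves (iii).

Write $U=\vartheta(L)\psi_*+U'(L)$ with a fixed solution $\psi_*$ and with $U'$ decaying. Without an s-wave resonance, take $\vartheta=b=O(1/|L|)$. With one, take $\vartheta=1$ and choose $\psi_*$ with $P\sd_{\psi_*}=0$.

In both cases $\vartheta\<\Gamma_\Lambda*k_{\psi_*},k_\psi\>=O(1)$ for decaying $\psi$. Indeed, in the second case $\int k_{\psi_*}=0$, so the coefficient of $\Lambda$ is $-\<\sd_{\psi_*},\sd_\psi\>=0$. The coefficient of $\lambda^2$ in \eqref{eq:green} now gives
\[
[U',\psi]-\Lambda\<\sd_{U'},\sd_\psi\>=O(1).
\]
As in Step 1, the component of $U'$ in $\ker H$ is $O(1)$, and $\sd_{U'}=O(1/|L|)$. Hence $wEY_0=O(1)$ and $P\sd_U=O(1/|L|)$. Lemma~\ref{lem:exp}(ii) gives $wEP_{\ge2}=O(1)$, which completes (i).

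\smallskip\noindent\emph{Step 3: the mixed entries.}
The first claim in (iv) follows from parity and $\|T\|\le1$. Let $g\in\cP$. By Step 2,
\[
\<TY_0,g\>=\tfrac{i\pi}2\lambda\<\sd_U,g\>+O(\lambda^{3-})=O(\lambda/|L|).
\]
Now use $\<Sg,SY_0\>=0$. By (ii), the degree one component of $Sg$ lies in $\cP$ up to $O(\lambda^{2-})$. The components of degree $\ge2$ of both vectors are $O(\lambda)$, and $\<SY_0,Y_0\>\to1$. Hence $\<Tg,Y_0\>=O(\lambda/|L|)$.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $n=2$.

\smallskip\noindent\emph{(i)} We always have $w\sigma_{Y_0}=O(\lambda^{0-})$. If \eqref{eq:P} holds, then $w\sigma_Y=O(\lambda^{1-})$ for $\ell=1$. If it fails, the leading power of $w\sigma_Y$ is $\lambda^{-1}$ for some $Y$ with $\ell=1$.

\smallskip\noindent\emph{(ii)} Conditions \textup{(b)} and \textup{(c)} hold together if and only if the s-wave types agree and $(\cP_1,G_1,Q_1)=(\cP_2,G_2,Q_2)$.
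\end{lemma}

\begin{proof}
Let $\Psi\sd=w\psi_\sd$ for the operator $H_1$. This map is injective on $\cP_1$. The bound for $\sigma_{Y_0}$ follows from Lemma~\ref{lem:plane}(i),(iv). For $\ell=1$, that lemma and \eqref{eq:T} give
\[
w\sigma_Y=-\tfrac{i\pi}2\lambda^{-1}\Psi M_1(M_2-M_1)^*Y+O(\lambda^{1-}).
\]
The first term vanishes for all $Y$ exactly when $(M_2-M_1)P_1=0$. Expanding in $1/\Lambda$ shows that this is equivalent to \eqref{eq:P}. This proves (i).

By \eqref{eq:T} and Lemma~\ref{lem:plane}, $T_j$ equals $i\pi/(2L)$ times an orthogonal projection, up to $O(L^{-2})$. The range of the projection is $\cP_j$ if $H_j$ has an s-wave resonance, and $\Y_0\oplus\cP_j$ otherwise. So (b) holds exactly when the s-wave types agree and $\cP_1=\cP_2$.

Assume this. Then $w\sigma_{Y_0}=O(L^{-2})$ by Lemma~\ref{lem:plane}(i),(iv), so (c$'$) holds for $\ell=0$. By (i), it holds for $\ell=1$ exactly when $G_1=G_2$. In that case, for $\ell=2$,
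\[
w\sigma_Y=-\tfrac{i\pi}4\Psi M_1M_1^*(Q_2-Q_1)^*Y+O(\lambda).
\]
Here $M_1M_1^*=L^{-2}(P_1+o(1))$, and $\varpi_2L^{-2}$ is not Dini. So (c$'$) holds for $\ell=2$ exactly when $Q_1=Q_2$.
\end{proof}

\subsection{Higher dimensions}

\begin{lemma}\label{lem:higher}
Let $n\ge3$. Then $\|T\|$ is Dini if and only if $H$ has no resonance. If $H$ has no resonance and $\ker H\subset L^1$, then $H$ is tame.
\end{lemma}

\begin{proof}
For $n\ge5$, Lemma~\ref{lem:exp}(ii) gives $\|T\|\les\lambda^{n-4}$.

Put $\tau=\lambda$ if $n=3$ and $\tau=\lambda^2L$ if $n=4$. By Lemma~\ref{lem:exp}, $\tau wE$ has a limit as $\lambda\to0$. In these dimensions, a decaying solution $\psi$ is a resonance exactly when $\int k_\psi\ne0$.

Suppose that $\|T\|$ is not Dini. Its leading term then gives $\|T\|\gtrsim\lambda^{n-2}/|\tau|$. By \eqref{eq:LS}, $\tau\int Fg$ has a nonzero limit for some $g$. Hence $\lim\tau Eg$ is a resonance.

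Conversely, let $\psi$ be a resonance and take $g=Y_0$ in \eqref{eq:green}. The first term has a nonzero limit. Between weighted spaces, $R_0-\Gamma$ equals a constant kernel $c\tau$, $c\ne0$, up to $O(\lambda^2)$. Since $\lambda^2\varepsilon\to0$, it follows that $\tau\int FY_0$ has a nonzero limit. So $|\<TY_0,Y_0\>|\approx\lambda^{n-2}/|\tau|$, which is not Dini.

Finally, let $n\ge3$, and suppose that $H$ has no resonance, that $\ker H\subset L^1$, and that $H$ is not tame. The leading term of $wE$ gives a harmonic $Y$ with $U=\lim\lambda^{-a}L^{-b}EY\ne0$, where $\lambda^a|L|^b\to\infty$. By \eqref{eq:LS}, $U$ is a decaying solution, so $U\in\ker H\subset L^1$.

Orthogonality to the continuous subspace gives $\<E(\lambda)Y,U\>=0$. By Lemma~\ref{lem:multi}, $\lambda^{-a}L^{-b}EY$ is bounded in $L^\infty$. Passing to the limit gives $\|U\|_2=0$, a contradiction.
\end{proof}

Corollary~\ref{cor:high} follows at once from Theorem~\ref{thm:1} and Lemma~\ref{lem:higher}.

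\section{Low-energy estimates I: wave operators}\label{sec:pos}

By \eqref{eq:stat}, $\WL=\int\chi E_2E_1^*\lambda^{n-1}d\lambda$. Write $E_2=E_1+(E_2-E_1)$ and use \eqref{eq:multi}. This gives
\begin{equation}\label{eq:dec}
\WL=\chi(H_1)-\Pi_1+\sum_{\ell\le2}K_Y+K_\varrho,
\end{equation}
where $K_\varrho=\int\chi\,(\varrho_2-\varrho_1)E_1^*\lambda^{n-1}d\lambda$ and
\[
K_Y(x,y)=\one_{|x|\ge2}\,Y(\hat x)\int\chi\,h_\ell(\lambda|x|)\overline{\sigma_Y(\lambda,y)}\,\lambda^{n-1}d\lambda .
\]
The kernels converge absolutely, since $\varepsilon^2\lambda^{n-1}=\lambda^{-1}L^{-2}$.

\subsection{Boundedness on $L^1$}

\begin{proposition}\label{pro:L1}
The operator $K_\varrho$ is always bounded on $L^1$. Under \textup{(a)}, \textup{(b)} and \textup{(c)}, so is $\WL$.
\end{proposition}

\begin{proof}
We use Lemmas~\ref{lem:multi} and~\ref{lem:dyadic}. For $K_\varrho$ we have $[A]_1\les\varepsilon(\mu)\mu^n$ and $[A']_\infty\les\varepsilon(\mu)$. The product is $(\log\mu)^{-2}$, which is summable over dyadic $\mu$.

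For $K_Y$ we have $[\one_{|x|\ge2}|h_\ell(\lambda|x|)|]_1\les\varpi_\ell(\mu)$. By \eqref{eq:sigma},
\[
\|K_Y\|_{L^1\to L^1}\les\sum_\mu\varpi_\ell(\mu)\alpha_Y(\mu).
\]
This is finite by (b), (c$'$) and \eqref{eq:T}. The first two terms in \eqref{eq:dec} are bounded by Lemma~\ref{lem:chi} and (a).
\end{proof}

\subsection{Boundedness on $L^p(\R^2)$ for $1<p<2$}

\begin{lemma}\label{lem:model}
Let $n=2$, $\ell\le1$, $Z\in\{j_0,j_1,h_0\}$ and $m=O_K(1)$. The kernel
\[
k(r,s)=\int\chi\,m(\lambda)h_\ell(\lambda r)\overline{Z(\lambda s)}\,\lambda\,d\lambda
\]
defines a bounded operator on $L^p((0,\infty),r\,dr)$ for $1<p<2$.
\end{lemma}

\begin{proof}
Summing the pointwise bounds of Lemma~\ref{lem:dyadic} gives $|k|\les(rs)^{-1}$ for $r<s/2$, and $|k|\les r^{-2}\log(r/s)$ for $r>2s$.

For $r\approx s$, the frequencies $\mu\le1/r$ contribute $O(r^{-2})$. At higher frequencies we insert the leading asymptotics of $h_\ell$ and $Z$, whose remainders gain a factor $(\mu r)^{-1}$. This gives
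\[
k(r,s)=\frac c{\sqrt{rs}}\int_0^\infty\chi\,m(\lambda)e^{i\lambda(r-s)}d\lambda+O\Bigl(r^{-2}\Bigl(1+\Bigl|\log\frac{|r-s|}r\Bigr|\Bigr)\Bigr).
\]
The integral is the kernel of a Mikhlin multiplier on $\R$ and is $O(|r-s|^{-1})$. Localizing $r$ and $s$ to dyadic intervals shows that its contribution is bounded on $L^p(r\,dr)$.

The rest is dominated by a kernel $\tilde k$, homogeneous of degree $-2$, with $\int_0^\infty\tilde k(1,s)s^{1-2/p}ds<\infty$. Minkowski's inequality completes the proof.
\end{proof}

\begin{proposition}\label{pro:Lp}
Let $n=2$ and $1<p<2$. Then $\WL-\sum_{\ell\le1}K_Y$ is always bounded on $L^p$. Under \eqref{eq:P}, so is $\WL$.
\end{proposition}

\begin{proof}
Zero-energy eigenfunctions are $O(\<x\>^{-2})$, so $\Pi_1$ is bounded.

We treat $K_\varrho$ together with the terms of degree two. By Lemma~\ref{lem:multi}(i), and by $\|T_1\|\le1$ for the term of degree zero in $E_1$, their envelopes are
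\[
A=\varepsilon\<x\>^{-2}\<\lambda x\>^{3/2},\qquad A'=|h_0(\lambda\<y\>)|+\varepsilon\<y\>^{-1}\<\lambda y\>^{1/2}.
\]
Hence
\[
[A]_p[A']_{p'}\les\varepsilon\mu^{2/p}(1+\varepsilon\mu^{2/p'})\les\mu^{2/p-1}+(\log\mu)^{-2},
\]
which is summable.

Now assume \eqref{eq:P}. Let $\ell\le1$ and $g=D^*Y$. By Lemma~\ref{lem:pair}, $\alpha_Y=O(\lambda^{0-})$. So Lemma~\ref{lem:multi}(ii) and \eqref{eq:T} give
\[
\sigma_Y=E_0(I-P_{\ge2})g+\one_{|y|\ge2}\<T_1g,Y_0\>h_0(\lambda|y|)Y_0+\Osc(A''),
\]
with $A''=\lambda\<\lambda y\>^{-1/2}+|L|^C\<y\>^{-1}\<\lambda y\>^{1/2}$.

The coefficients in the first two terms are $O_K(1)$, so Lemma~\ref{lem:model} covers their contributions. For the last term, $[A'']_{p'}\les\mu^{2/p'}|\log\mu|^C$ and $[\,|h_\ell(\lambda|x|)|\,]_p\les1$. Its dyadic pieces are therefore summable.
\end{proof}

Together with Lemma~\ref{lem:pair}, these propositions prove the sufficiency statements for $\WL$ in Theorems~\ref{thm:1} and~\ref{thm:2}.

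\section{Low-energy estimates II: spectral multipliers}\label{sec:mult}

In this section $n=2$.

\subsection{A model with regular threshold}
Let $H_*$ act as $-\Delta$ on the orthogonal complement of the radial functions. On radial functions, let it be $-\Delta$ with a Dirichlet condition on $|x|=1$. Then $H_*$ is admissible and zero is regular.

We have $E_*=E_0$ on $\Y_0^\perp$, and $E_*Y_0=\one_{r>1}\Phi(\lambda,r)Y_0$, where
\[
\Phi(\lambda,r)=j_0(\lambda r)+t(\lambda)h_0(\lambda r),\qquad t=-j_0(\lambda)/h_0(\lambda).
\]
Since $|1+2t|=1$,
\begin{equation}\label{eq:weber}
\Phi(\lambda,r)\overline{\Phi(\lambda,s)}=j_0(\lambda r)j_0(\lambda s)+\operatorname{Re}\bigl[t\,h_0(\lambda r)h_0(\lambda s)\bigr].
\end{equation}
For $r,s\ge1$ and $\rho\ge0$, define
\[
N(\rho,r,s)=\int\chi\,j_0(\lambda\rho)\operatorname{Re}\bigl[t\,h_0(\lambda r)h_0(\lambda s)\bigr]\lambda\,d\lambda .
\]

\begin{lemma}\label{lem:N}
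We have
\[
\sup_{r,s}\int_0^\infty|N|\,\rho\,d\rho+\sup_{\rho,s}\int_1^\infty|N|\,r\,dr<\infty .
\]
\end{lemma}

\begin{proof}
As $N$ is symmetric in $r,s$, we restrict to $s\le r$ and bound its integral in each of the three variables.

We use a classical multiplier criterion (cf.\ \cite{Tr}). If $c\in C^3(0,\infty)$ vanishes for large $\lambda$, then
\begin{equation}\label{eq:BR}
\|\mathcal F^{-1}c(|\cdot|)\|_{L^1(\R^2)}\les\sum_{k=1}^3\int_0^\infty|(\lambda\partial_\lambda)^kc|\,\frac{d\lambda}\lambda .
\end{equation}
Indeed, Taylor's formula in the variable $\lambda^2$ writes $c$ as a superposition of the Bochner--Riesz symbols $(1-\lambda^2/\tau^2)_+^2$, with total weight bounded by the right side.

\smallskip\noindent\emph{Step 1: the integral in $s$.}
Since $e^{-i\lambda s}t\,h_0(\lambda s)=O_K(\<\lambda s\>^{-1/2})$, integration by parts gives
\begin{equation}\label{eq:Nmu}
|N_\mu|\les\mu^2\<\mu\rho\>^{-1/2}|h_0(\mu r)|\<\mu s\>^{-1/2}\<\mu(\rho-r-s)\>^{-5}.
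\end{equation}
Thus $\int_1^r|N_\mu|\,s\,ds\les\min\{\mu r,(\mu r)^{-1/2}\}$. The sum over $\mu$ is bounded.

\smallskip\noindent\emph{Step 2: the region $\lambda s\ge1$.}
Let $\eta$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Consider the part of $N$ with the factor $1-\eta(\lambda s)$. Its pieces satisfy \eqref{eq:Nmu} and vanish unless $\mu s\gtrsim1$. Their integrals against $\rho\,d\rho$ and against $r\,dr$ are $O((\mu s)^{-1/2})$, and the sum is bounded.

\smallskip\noindent\emph{Step 3: the region $\lambda s\le2$.}
Here
\[
t\,h_0(\lambda s)=-1-\frac{\log s}\Lambda+O_K(\lambda s).
\]
Write $\chi\,\eta(\lambda s)\,t\,h_0(\lambda s)=a_s+ib_s$ with $a_s,b_s$ real. Put
\[
\omega_s=\one_{\lambda s\le2}\bigl(L^{-2}\log s+\lambda s\bigr),\qquad\text{so that}\quad\int_0^{\lambda_0}\omega_s\,\frac{d\lambda}\lambda\les1
\]
uniformly in $s$. Since $\operatorname{Im}\Lambda^{-1}=\frac\pi2|\Lambda|^{-2}$, for $1\le k\le5$ we have
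\[
|(\lambda\partial_\lambda)^ka_s|+|b_s|\les\omega_s,\qquad|(\lambda\partial_\lambda)^kb_s|\les|L|^{-3}\log s+\lambda s .
\]
It remains to estimate
\[
\int j_0(\lambda\rho)\bigl[a_sj_0(\lambda r)-b_s\operatorname{Im}h_0(\lambda r)\bigr]\lambda\,d\lambda .
\]

By \eqref{eq:BR}, $\mathcal F^{-1}a_s$ is uniformly bounded in $L^1$. As a function of either $\rho$ or $r$, the first term is $2\pi$ times the convolution of $\mathcal F^{-1}a_s$ with the probability measure on a circle. Both of its integrals are therefore bounded.

The pieces of the second term are at most a constant times
\[
\mu^2\Bigl(\sup_{\mu/2\le\lambda\le2\mu}\omega_s\Bigr)\<\mu\rho\>^{-1/2}|h_0(\mu r)|\<\mu(\rho-r)\>^{-5}.
\]
This controls the integral in $r$. It also controls the integral in $\rho$ of the part with the factor $1-\eta(\lambda r)$.

For the last part, put $c=\eta(\lambda r)b_s\operatorname{Im}h_0(\lambda r)$. On its support, $|\log(\lambda r)|\les|L|$. Hence, for $k=1,2,3$,
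\[
|(\lambda\partial_\lambda)^kc|\les\omega_s+\one_{\lambda r\le2}\,\lambda r\,(1+|\log(\lambda r)|).
\]
Now \eqref{eq:BR} bounds the integral in $\rho$.
\end{proof}

\begin{proposition}\label{pro:mult}
Let $H$ be admissible, with no p-wave resonance and with $\ker H\subset L^1$. Then, for $1\le p\le q\le\infty$,
\[
\|m(H)\chi(H)^4\Pac(H)\|_{L^p\to L^q}\les\|m(H_0)\|_{L^p\to L^q}.
\]
\end{proposition}

\begin{proof}
For any admissible $H'$,
\[
(m\chi^4)(H)\Pac(H)=\WL(H,H')\,(m\chi^2)(H')\Pac(H')\,\WL(H',H).
\]
If $1<p\le q<\infty$, or if $H$ has an s-wave resonance, take $H'=H_0$ and apply Section~\ref{sec:pos}. Otherwise take $H'=H_*$. The outer factors are then bounded on every $L^p$. By duality, it remains to estimate the middle factor for $p=1$.

Let $\check m=\mathcal F^{-1}[(m\chi)(|\xi|^2)]$. This is a radial function with $\|\check m\|_q\les\|m(H_0)\|_{L^1\to L^q}$. On nonradial functions, the middle factor equals the free one. The first term of \eqref{eq:weber} gives the radial part of the free one, cut off to $r,s>1$. Both are acceptable.

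By Parseval's formula, the second term of \eqref{eq:weber} gives the kernel
\[
\one_{|x|,|y|>1}\int_0^\infty\check m(\rho)N(\rho,|x|,|y|)\,\rho\,d\rho .
\]
For fixed $y$, Lemma~\ref{lem:N} and Schur's test bound its $L^q_x$ norm by $C\|\check m\|_q$.
\end{proof}

\subsection{Proof of \eqref{eq:transfer}}
Choose $\chi_1\in C_c^\infty(\R)$ equal to $1$ near $0$ and supported where $\chi=1$. Put $W^{\mathrm H}=W_-(H,H_0)(1-\chi_1(H_0))$. Then
\[
\bigl(m(1-\chi^4)\bigr)(H)\Pac(H)=W^{\mathrm H}\,\bigl(m(1-\chi^4)\bigr)(H_0)\,(W^{\mathrm H})^* .
\]
So the upper bound follows from \eqref{eq:high} and Proposition~\ref{pro:mult}.

For the lower bound, let $f_z=f(\cdot-z)$ with $\hat f\in C_c^\infty(\R^2\setminus\{0\})$. The operator $|V|^{1/2}$ is Kato smooth for $H$ on compact subsets of $(0,\infty)$. With Duhamel's formula, this gives
\[
\|W_-f_z-f_z\|_2^2=2\operatorname{Re}\<W_-f_z-f_z,W_-f_z\>\les\bigl\||V|^{1/2}e^{-itH_0}f_z\bigr\|_{L^2_{t,x}} .
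\]
The right side tends to $0$ as $|z|\to\infty$, because $\int|e^{-itH_0}f(x)|^2dt\les\<x\>^{-1}$.

By density, $W_-f_z-f_z\to0$ for all $f\in L^2$. Hence $\<m(H)\Pac f_z,g_z\>\to\<m(H_0)f,g\>$. Translations preserve Lebesgue norms, so the lower bound follows. \qed

\section{Negative results: unboundedness of wave operators}\label{sec:neg}

\subsection{The region $|x|\gg|y|$}
Fix $0\le\phi\in C_c^\infty((1,2))$, $\phi\ne0$, and put $\phi_\rho(x)=\phi(|x|/\rho)Y(\hat x)$, where $\ell\le2$. Let $\varphi$ be bounded with compact support, and put $v(\lambda)=\<\varphi,\sigma_Y(\lambda)\>$. For $\rho\ge2$,
\[
I(\rho):=\<K_Y\varphi,\phi_\rho\>=\int\chi\,\Xi(\lambda\rho)v(\lambda)\frac{d\lambda}\lambda,\qquad\Xi(t)=t^n\int h_\ell(tr)\phi(r)r^{n-1}dr .
\]
By \eqref{eq:T}, $|v|\les\lambda^{\ell-2}L^{-2}$. When $n=2$, also $|v|\les\lambda^{-1}$. So a leading term $v_*\lambda^aL^b$ of $v$ is of one of two kinds. Either $a>\ell-2$, or else $a=\ell-2$, $b\le-2$ and $(n,\ell)\ne(2,0)$.

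\begin{lemma}\label{lem:test}
For large $\rho$,
\[
|I(\rho)|\approx\begin{cases}\rho^{-a}(\log\rho)^b,&a>\ell-2,\\ \rho^{2-\ell}(\log\rho)^{b+1},&a=\ell-2.\end{cases}
\]
If $v$ has no leading term, then $I(\rho)=O(1/\rho)$. In all cases, $I(\rho)=o(\rho^{2-\ell})$.
\end{lemma}

\begin{proof}
The function $\Xi$ is holomorphic in the first quadrant and decays rapidly at infinity in its closure. Near $0$ we have $\Xi(t)=ct^{2-\ell}(1+O(|t|^{1/2}))$ with $c\ne0$. The exception is $(n,\ell)=(2,0)$, where $\Xi=O(|t^2\log t|)$.

If $a>\ell-2$, substitute $t=\lambda\rho$. By dominated convergence,
\[
\rho^a(-\log\rho)^{-b}I(\rho)\to v_*\int_0^\infty\Xi(t)t^{a-1}dt=v_*i^a\int_0^\infty\Xi(it)t^{a-1}dt .
\]
Now $h_\ell(it)$ is a constant multiple of the positive function $t^{1-n/2}K_{\ell+n/2-1}(t)$. So $\Xi(it)$ has constant argument, and the limit is not zero.

If $a=\ell-2$, replacing $\Xi$ by $ct^{2-\ell}\one_{t<1}$ causes an error $O(\rho^{2-\ell}(\log\rho)^b)$. What remains is asymptotic to $cv_*\rho^{2-\ell}\int_0^{1/\rho}L^b\,d\lambda/\lambda$.

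Finally, if $v$ has no leading term, then $|v|\les\lambda$ and $I(\rho)=O(1/\rho)$.
\end{proof}

\begin{proposition}\label{pro:neg1}
\emph{(i)} If $\WL$ is bounded on $L^1$, then \textup{(a)} and \textup{(c$'$)} hold, and every $K_Y$ is bounded on $L^1$.

\smallskip\noindent\emph{(ii)} If $n=2$ and $\WL$ is bounded on $L^p$ for some $1<p<2$, then \eqref{eq:P} holds.
\end{proposition}

\begin{proof}
(i) By \eqref{eq:dec} and Proposition~\ref{pro:L1}, $\sum_{\ell\le2}K_Y\varphi-\Pi_1\varphi\in L^1$. We have the multipole expansion
\[
\Pi_1\varphi=\sum_{\ell\le2}c_Yr^{2-n-\ell}Y+O(r^{-n-1}).
\]
The functions $\phi_\rho$ with dyadic $\rho$ have disjoint supports. Therefore
\[
\sum_{\rho\ \mathrm{dyadic}}\Bigl|I(\rho)-c_Y\rho^{2-\ell}\int\phi(r)r^{1-\ell}dr\Bigr|<\infty .
\]
Since $I(\rho)=o(\rho^{2-\ell})$, every $c_Y$ vanishes. The functions $\Pi_1\varphi$ span $\ker H_1$, so (a) holds.

It follows that $\sum|I(\rho)|<\infty$. By Lemma~\ref{lem:test}, this is equivalent to $\varpi_\ell|v|$ being Dini. Choosing $\varphi$ not orthogonal to the leading coefficient of $\sigma_Y$ gives (c$'$).

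By (a), $\sum K_Y$ is bounded on $L^1$. Each $K_Y$ is obtained from it by an angular projection, so it is bounded too.

(ii) By Proposition~\ref{pro:Lp} and an angular projection, each $K_Y$ with $\ell=1$ is bounded on $L^p$. Hence $|I(\rho)|\les\rho^{2/p'}$, where $2/p'<1$. If \eqref{eq:P} failed, Lemmas~\ref{lem:pair} and~\ref{lem:test} would give $|I(\rho)|\approx\rho(\log\rho)^{b+1}$ for suitable $Y$ and $\varphi$. This is impossible.
\end{proof}

\subsection{The region $|x|\approx|y|$}

\begin{proposition}\label{pro:neg2}
If $\WL$ is bounded on $L^1$, then \textup{(b)} holds.
\end{proposition}

\begin{proof}
Let $Y,Y'$ have degree at most one, and let $\phi_1,\phi_2\in C_c^\infty(\R)$. Put
\[
f_\rho=|y|^{1-n}\phi_1(|y|-\rho)Y'(\hat y),\qquad g_\rho=\phi_2(|x|-\rho)Y(\hat x).
\]
By Proposition~\ref{pro:neg1}, $|\<K_Yf_\rho,g_\rho\>|\les\|\phi_1\|_1\|\phi_2\|_\infty$, and $\alpha_Y$ is bounded.

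Write $\<K_Yf_\rho,g_\rho\>$ as an integral in $\lambda$. By \eqref{eq:sigma}, the range $\lambda<1/\rho$ contributes $O(1/\rho)$, and elsewhere the integrand is uniformly bounded. So we may insert \eqref{eq:far} and let $\rho\to\infty$.

The incoming part of $\sigma_Y$ produces a factor $e^{2i\lambda\rho}$ and disappears by the Riemann--Lebesgue lemma. The outgoing part gives, for some $c\ne0$,
\[
\lim_{\rho\to\infty}\<K_Yf_\rho,g_\rho\>=c\int_\R m(\lambda)\hat\phi_1(\lambda)\overline{\hat\phi_2(\lambda)}\,d\lambda,\qquad m=\one_{\lambda>0}\,\chi\,\<DS_1^*Y',Y\> .
\]
Thus $m$ is the Fourier transform of a finite measure. Since $m$ is supported in $[0,\lambda_0]$, this measure is a function in the analytic Hardy space $H^1(\R)$. Hardy's inequality $\int_0^\infty|\hat f|\,d\lambda/\lambda\les\|f\|_1$ for such functions shows that $|m|$ is Dini.

By \eqref{eq:T}, $P_{\ge2}DS_1^*$ and $DS_1^*P_{\ge2}$ are $O(\lambda)$. Hence $\|D\|=\|DS_1^*\|$ is Dini.
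\end{proof}

\begin{proof}[Completion of the proofs of Theorems~\ref{thm:1} and~\ref{thm:2}]
Theorem~\ref{thm:1} follows from Propositions~\ref{pro:L1}, \ref{pro:neg1} and~\ref{pro:neg2}. With Lemma~\ref{lem:pair} it gives Theorem~\ref{thm:2}(ii). Part (i) follows from Propositions~\ref{pro:Lp} and~\ref{pro:neg1}.

For planar potentials, with $\chi_1$ as in Section~\ref{sec:mult},
\[
W_-(H_2,H_1)-\WL=W_2^{\mathrm H}\,(1-\chi(H_0))\,(W_1^{\mathrm H})^* .
\]
By \eqref{eq:high}, this is bounded on every $L^p$. Finally, $W_+f=\overline{W_-\bar f}$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:3}}
\emph{Necessity in \textup{(i)}.}
Take $m=\chi$ and $p=q=1$. By Lemma~\ref{lem:chi}, $\Pi$ is bounded on $L^1$, so $\ker H\subset L^1$.

Suppose there is a p-wave resonance. By Lemma~\ref{lem:plane}, some bounded, compactly supported $\varphi$ satisfies $\|E(\lambda)^*\varphi\|\gtrsim(\lambda|L|)^{-1}$ for small $\lambda$. So \eqref{eq:stat} gives
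\[
\<\chi(H/\tau^2)\Pac\varphi,\varphi\>\gtrsim1/|\log\tau|\qquad(\tau\to0).
\]
Since $\|\chi(H_0/\tau^2)\|_{L^1\to L^\infty}\les\tau^2$, \eqref{eq:transfer} fails.

\smallskip\noindent\emph{Proof of \textup{(ii)}.}
Suppose that $U,U'$ exist. The operators $W_-^*U$ and $U'W_-$ commute with $H_0$. They are therefore given by bounded measurable families $X(\lambda),X'(\lambda)$ of operators on $L^2(\Sp^1)$, with $XX'=I$. Thus
\[
U\chi(H_0)=\int\chi\,EXE_0^*\lambda\,d\lambda,\qquad\chi(H_0)U'=\int\chi\,E_0X'E^*\lambda\,d\lambda .
\]

Let $\phi\in C_c^\infty(\R\times\Sp^1)$ contain finitely many harmonics, and put $\iota_\rho\phi(r\omega)=r^{-1/2}\phi(r-\rho,\omega)$. Let $\Theta Y=e^{-i\pi(2\ell+1)/4}Y$. By \eqref{eq:far}, as $\rho\to\infty$,
\[
(2\pi\lambda)^{1/2}E^*\iota_\rho\phi=e^{i\lambda\rho}\Theta\hat\phi(-\lambda)+e^{-i\lambda\rho}S^*\Theta^*\hat\phi(\lambda)+o(1).
\]
The convergence is bounded, by Lemma~\ref{lem:multi}, because $H$ is tame. The same holds for $E_0$, with $S=I$.

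By the Riemann--Lebesgue lemma, $\iota_\rho^*U\chi(H_0)\iota_\rho$ and $\iota_\rho^*\chi(H_0)U'\iota_\rho$ converge weakly to Fourier multipliers $\mathbf U$ and $\mathbf U'$ on $\R\times\Sp^1$. Their symbols at the frequencies $\lambda$ and $-\lambda$, for $\lambda>0$, are
\[
\mathbf U:\quad\chi\Theta SX\Theta^*,\ \ \chi\Theta^*X\Theta;\qquad\qquad\mathbf U':\quad\chi\Theta X'S^*\Theta^*,\ \ \chi\Theta^*X'\Theta .
\]
Both are bounded on $L^1(\R\times\Sp^1)$, since $\|\iota_\rho\phi\|_1\|\iota_\rho\phi'\|_\infty\to\|\phi\|_1\|\phi'\|_\infty$.

Let $\mathbf R\phi(r,\omega)=\phi(-r,-\omega)$. The antipodal map equals $i\Theta^2$. Hence the $L^1$-bounded operator $\mathbf U\mathbf R\mathbf U'\mathbf R$ has the symbols $\chi^2\Theta S\Theta^*$ and $\chi^2\Theta^*S^*\Theta$.

Compress it to $\Y_0$ and take the odd part of the symbol. It follows that the odd extension of $\chi^2\operatorname{Im}\<SY_0,Y_0\>$ is the Fourier transform of a finite measure. The sine integral is bounded, so
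\[
\sup_{\tau>0}\Bigl|\int_\tau^\infty\chi^2\operatorname{Im}\<SY_0,Y_0\>\frac{d\lambda}\lambda\Bigr|<\infty .
\]
But Lemma~\ref{lem:plane}(iii) gives $\operatorname{Im}\<SY_0,Y_0\>=\pi/L+O(L^{-2})$. This is a contradiction. \qed

\appendix

\section{Proof of Lemma~\ref{lem:exp}}\label{app:A}

\emph{Step 1: factorization.}
For large $a$, let $A=(H+a)^{-1}$, extended by zero off $\Omega$, and let $A_0=(H_0+a)^{-1}$. By (A1), $\zeta A=A_0\zeta-A_0BA$. This identity and its adjoint give
\[
A-A_0=(1-\zeta)A-A_0(1-\zeta)-A_0BA,\qquad A=A(1-\zeta)+\zeta A_0-AB^*A_0 .
\]
Insert the second formula into the right side of the first. The operator $B$ has order one and coefficients $O(w^3)$, and $A_0$ maps polynomially weighted $L^2$ spaces to weighted $H^2$ spaces. So (A2) and Rellich's theorem give
\[
A-A_0=wCw,\qquad C\text{ compact and self-adjoint}.
\]
Kato--Kuroda theory and the invariance principle therefore apply to $A$ and $A_0$.

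For $z=\lambda^2$, put
\[
\mathcal G_0=\bigl((z+a)^{-1}-A_0\bigr)^{-1}=(z+a)+(z+a)^2(H_0-z)^{-1},
\]
and define $\mathcal G$ in the same way from $A$. Let $\cM(\lambda)=I-w\mathcal G_0wC$. Off the spectrum, the resolvent identity gives $\cM^{-1}=I+w\mathcal GwC$ and $w\mathcal Gw=\cM^{-1}w\mathcal G_0w$. In particular,
\begin{equation}\label{eq:ray}
\|\cM(\lambda)^{-1}\|\les|\lambda|^{-2}\qquad\text{for }\arg\lambda=\pi/4 .
\end{equation}

\smallskip\noindent\emph{Step 2: inversion.}
We work on the three rays $\arg\lambda\in\{0,\pi/4,\pi/2\}$. For large $\beta$, the series of the Hankel function gives
\[
\cM=\cM^\flat+O_K(|\lambda|^{K+10}),
\]
where $\cM^\flat$ is a polynomial in $\lambda$ and $L$ that does not depend on the ray. Its part of degree zero in $\lambda$ is the identity plus a compact operator, plus $L$ times a rank one operator if $n=2$.

Hence $\cM^\flat=Z-X_1X_2$. Here $Z=Z_0+O(\lambda^{1-})$ with $Z_0$ invertible, $X_2$ is a fixed map into some $\mathbb C^d$, and $X_1$ is a polynomial in $L$. By the Neumann series, $Z^{-1}$ and the matrix $\Sigma=I-X_2Z^{-1}X_1$ have expansions to every order. We have
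\[
(\cM^\flat)^{-1}=Z^{-1}+Z^{-1}X_1\Sigma^{-1}X_2Z^{-1},\qquad\Sigma^{-1}=I+X_2(\cM^\flat)^{-1}X_1 .
\]

The bound \eqref{eq:ray} also holds for $\cM^\flat$. So $|\det\Sigma|$ is bounded below by a power of $|\lambda|$ on that ray, and its expansion has a nonzero coefficient. Consequently $1/\det\Sigma$ and $(\cM^\flat)^{-1}$ exist for small $\lambda$ on all three rays. They have expansions to every order, with rational coefficients independent of the ray.

The leading term shows that $(\cM^\flat)^{-1}=O_K(|\lambda|^{-2})$ on each ray. Another Neumann series gives
\[
\cM^{-1}=(\cM^\flat)^{-1}+O_K(|\lambda|^{K+6}).
\]
These operations create no logarithms when $n$ is odd, and no odd powers when $n=2$.

The real and imaginary rays show that the spectrum of $H$ is absolutely continuous in $(0,\lambda_0^2]$ and empty in $[-\lambda_0^2,0)$. On the middle ray, $-a^2w\Pi w=\lim\lambda^2w\mathcal Gw$ is a strong limit of operators of rank at most $d$. So $\Pi$ has finite rank.

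\smallskip\noindent\emph{Step 3: generalized eigenfunctions.}
The operator $E$ in \eqref{eq:stat} is
\[
E=E_0+\mathcal G_0wC\cM^{-1}wE_0,\qquad\text{so that}\quad wE=\cM^{-1}wE_0 .
\]
The function $\zeta Eg-E_0g$ is outgoing, which gives the first identity in \eqref{eq:LS}. For large $\beta$, $wE_0:H^{-\nu}\to L^2$ has a Taylor expansion to the required order. This proves the expansion of $wE$ with values in $L^2$, and the first bound in (ii).

By (A3) and interior elliptic regularity, after increasing $N$ if necessary,
\begin{equation}\label{eq:local}
|u(x)|\les\sum_{j\le N}\|H^ju\|_{L^2(|y-x|<5)},\qquad u\in D(H^N).
\end{equation}
In particular, eigenfunctions are bounded, which completes (iii).

The estimate also applies to $u=E(\lambda)g$, which is a local limit of spectral averages lying in $D(H^N)$. Elliptic regularity bounds $\nabla u$ on the support of $\nabla\zeta$ in the same way. So $(wu,w^{-1}Bu)\in L^\infty\times L^\infty$ is the image of $(\lambda^{2j}wu)_{j\le N+1}\in(L^2)^{N+2}$ under a fixed bounded linear map. With \eqref{eq:LS}, this proves (i).

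Finally, \eqref{eq:stat} gives $\int_0^{\lambda_0}\|E^*w\varphi\|^2\lambda^{n-1}d\lambda<\infty$ for every $\varphi\in L^2$. Let $\lambda^jL^b$ be the leading order of $wE$, and choose $\varphi$ not orthogonal to the range of its coefficient. We find that $j>-n/2$, or else $j=-n/2$ and $b\le-1$. This is the second bound in (ii). \qed

\section{Proofs of the remaining lemmas in Section~\ref{sec:pre}}

\begin{proof}[Proof of Lemma~\ref{lem:chi}]
We follow the commutator method of \cite{JNa}. The iterated commutators of $H$ with the functions $\zeta x_j$ are differential operators of order at most one. They have bounded coefficients supported in $|x|>1$, so they are $H$-bounded.

By the Helffer--Sj\"ostrand formula, all iterated commutators of $H^k\chi(H)$ with $\zeta x_j$ are bounded on $L^2$. The $L^2$ norm of $H^k\chi(H)$ between two unit balls therefore decays faster than any power of their distance. Applying \eqref{eq:local} in both variables gives $|\chi(H)(x,y)|\les\<x-y\>^{-n-1}$.
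\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:multi}]
For $|x|<2$, the bounds follow from Lemma~\ref{lem:exp}. For $|x|\ge2$, \eqref{eq:LS} gives
\[
\varrho(\lambda,x)g=\int\mathcal R(x,z)\,Fg(z)\,dz,
\]
where $\mathcal R$ is $R_0(x,z)$ minus the terms with $\ell\le2$ in \eqref{eq:add}.

Let $|z|\le|x|/2$. By \eqref{eq:add}, $\mathcal R$ vanishes to third order at $z=0$. The third derivatives in $z$ of $R_0(x,z)$, and of each subtracted term, are $O(|x|^{-n-1}\<\lambda x\>^{n+1-\delta})$. After multiplication by $e^{-i\lambda|x|}$, each derivative $\lambda\partial_\lambda$ costs at most a factor $\<z\>$. So Taylor's theorem gives
\[
e^{-i\lambda|x|}\mathcal R=O_K\bigl(\<z\>^{K+3}|x|^{-n-1}\<\lambda x\>^{n+1-\delta}\bigr).
\]

For $|z|>|x|/2$ we have, with $C=C(n)$,
\[
e^{-i\lambda|x|}\mathcal R=O_K\bigl(\<z\>^C(1+|x-z|^{1-n})\bigr).
\]
For $n\ge3$ this holds term by term. For $n=2$, the terms $\log\lambda$ cancel in $h_0(\lambda|x-z|)-h_0(\lambda|x|)j_0(\lambda|z|)$.

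Since $w^{-1}F=O_K(e)$ with values in $L^\infty$ and $\beta$ is large, integration in $z$ gives the bound for $\varrho$.

Now evaluate \eqref{eq:multi} on $|x|=2$ and project onto $Y$. This gives $\|T^*Y\|_{H^\nu}|h_\ell(2\lambda)|\les e$. The $\lambda$-derivatives obey the same bound, because $T^*Y\in\cA_{K+4}$. This proves (i).

In (ii), the functions $g$, $wEg$, $w^{-1}Fg$ and $\<Tg,Y\>$ lie in $\cA_K$. Each is therefore $O_K$ of its own norm plus $\lambda^K$. Since $\lambda^K|h_\ell(2\lambda)|\les\lambda$ for $\ell\le2$, the same argument applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dyadic}]
The pointwise bound follows from $K$ integrations by parts. For the operator bound, rescale to $\mu=1$ and use the shells $\{j\le|x|<j+1\}$.

Put $\theta=\delta(2/p-1)$. The $L^p$ norm of $A$ on the $j$th shell is $O([A]_p\<j\>^\theta)$. The $L^{p'}$ norm of $A'$ on the $k$th shell is $O([A']_{p'}\<k\>^{-\theta})$. Since $|\theta|\le\delta$, the corresponding block of $K_\mu$ has norm $O([A]_p[A']_{p'}\<j-k\>^{\delta-K})$. Young's inequality completes the proof.
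\end{proof}

\end{document}
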